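\documentclass{scrartcl}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{Fractional Brownian motion conditioned to spend limited time outside a bounded interval -- extreme entropic repulsion without the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We condition a fractional Brownian motion with arbitrary Hurst index $H\in(0,1)$ to spend at most $s$ of its first $T$ time units outside a bounded interval. Whenever $s=o(T)$, the conditioned process converges to a limit which does not depend on $s$ and never leaves the interval. The order $o(T)$ is optimal. We also prove that the logarithm of the probability of the constraint equals $-\kappa_HT+(c_H+o(1))s^{H/(1+H)}T^{1/(1+H)}$, where $\kappa_H$ is the small ball constant, and we identify $c_H$.
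\end{abstract}

\section{Introduction and main results}

A process conditioned on an unlikely constraint often satisfies it with room to spare. For Brownian motion with restricted local or occupation times, this entropic repulsion was studied by Benjamini and Berestycki \cite{BB10,BB11}, and later in \cite{KS16,AS22}. Aurzada, Kolb and Schickentanz \cite{AKS23} found an extreme form of it: given an allowance of $s$ time units outside $(-1,1)$, the limiting process uses none of it and coincides with Knight's taboo process \cite{Kni69}. They also computed the exact asymptotics of the probability of the constraint up to time $T$. Its logarithm begins with
\begin{equation}\label{eq:AKS}
-\frac{\pi^2}{8}T+\frac{3}{2^{7/3}}\pi^{4/3}s^{1/3}T^{2/3}.
\end{equation}
Constraints on additive functionals at a level proportional to $T$ have recently been treated in \cite{Sch26,BSS26}.

All these works concern Markov processes. In the present paper we establish both the extreme repulsion and the counterpart of \eqref{eq:AKS} for fractional Brownian motion, where eigenfunction expansions, Kac's formula and excursion theory are unavailable.

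Fix $H\in(0,1)$. Under $\p_y$, let $B=(B_t)_{t\in\R}$ be a fractional Brownian motion with $B_0=y$ and $\E_y(B_t-B_u)^2=|t-u|^{2H}$, and write $\p=\p_0$. For an interval $J$ and $T\ge0$, put
$$\Gamma_J:=\int_J\1_{\{|B_t|>1\}}\D t,\qquad \Gamma_T:=\Gamma_{[0,T]}.$$

\begin{thm}\label{thm:main}
Let $y\in(-1,1)$. There is a probability measure $\Q_y$ on $\mathcal C([0,\infty),\R)$, carried by paths which never leave $[-1,1]$, with the following property. If $f_T:[0,T]\to[0,\infty)$ are non-decreasing functions with $f_T(T)=o(T)$, then
$$\p_y\big(B\in\cdot\ \big|\ \Gamma_t\le f_T(t)\text{ for all }t\le T\big)\to\Q_y,\quad T\to\infty,$$
in total variation on every bounded time interval, and hence weakly.

The order $o(T)$ is optimal: for every $\alpha>0$ there are $s_T\le\alpha T$ with $\liminf_{T\to\infty}\p_y(|B_{1/2}|\ge2\mid\Gamma_T\le s_T)>0$.
\end{thm}

In particular, conditioning on $\{\Gamma_T\le s\}$ and on $\{\Gamma_T=0\}$ leads to the same limit. For $H=\frac12$ and fixed $s$, this is the main result of \cite{AKS23}. That paper also asks what happens under the constraint $\{\Gamma_t\le f(t)\ \forall t\le T\}$. Theorem~\ref{thm:main} answers this for every sublinear $f$ and every Hurst index.

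Our second result shows how much larger $\{\Gamma_T\le s\}$ is than $\{\Gamma_T=0\}$. It involves two constants. The first is the small ball constant
$$\kappa_H:=-\lim_{T\to\infty}\frac1T\log\p(\Gamma_T=0)\in(0,\infty),$$
which exists by Li and Linde \cite{LL98}. The second is the mean depth to which the process penetrates a soft wall:
\begin{equation}\label{eq:b}
b_H:=\lim_{L\to\infty}\int_0^L\frac{\psi_L(x)}{\psi_L(0)}\D x,\qquad \psi_L(x):=\E_x\exp\Big(-\int_{-L}^L\1_{\{B_u>0\}}\D u\Big).
\end{equation}

\begin{thm}\label{thm:asymp}
The limit in \eqref{eq:b} exists in $(0,\infty)$. Let $y\in\R$, and let $s=s(T)$ be bounded away from $0$ with $s=o(T)$. Then, as $T\to\infty$,
$$\log\p_y(\Gamma_T\le s)=-\kappa_HT+(1+o(1))\,\frac{1+H}{H}\Big(\frac{\kappa_Hb_H}{H}\Big)^{\frac1{1+H}}s^{\frac H{1+H}}\,T^{\frac1{1+H}}.$$
\end{thm}

For $H=\frac12$, the integrand in \eqref{eq:b} tends to $\e^{-2\sqrt2x}$. With $b_{1/2}=2^{-3/2}$ and $\kappa_{1/2}=\pi^2/8$, we recover \eqref{eq:AKS}. We know of no earlier result on a positive allowance $s$ for any $H\ne\frac12$.

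Both proofs rest on one substitute for the Markov property. We write two conditioned processes as $X=B+h$ and $Y=B+g$, with the same $B$ and adapted drifts of minimal energy. We then exchange pieces of their paths by passing to $(1-w)X+wY$ and $wX+(1-w)Y$, where $w$ is a smooth function of time. This operation respects intervals and keeps the drifts adapted, and it increases the total energy only by a term of lower order.

For constant $w$, this is Borell's stochastic approach to the Pr\'ekopa--Leindler inequality \cite{Bor00,Leh13,CM17}. Our error estimate is a form of the IMS localization formula \cite{CFKS87}, and we spread $w$ over many scales as in arguments of Mermin--Wagner type. For Theorem~\ref{thm:asymp}, we deduce that penalizing $\Gamma_T$ at a large rate $\lambda$ has the same effect as moving both walls outwards by $b_H\lambda^{-H}/H$. This resembles the continuity correction for discretely monitored Brownian motion \cite{BGK97}. For Theorem~\ref{thm:main}, we combine a Caccioppoli-type estimate with a counting argument in the spirit of Kesten's pattern theorem \cite{Kes63}.

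Several questions remain open. For $H=\frac12$, all further terms of the expansion are found in \cite{AKS23}, whereas our method gives only the first correction. We have no closed formula for $b_H$ when $H\neq\frac12$, and we do not describe the limit when $s$ is proportional to $T$.

The paper is organized as follows. Section~\ref{sec:asymp} proves Theorem~\ref{thm:asymp}. The tools are developed in Section~\ref{sec:prelim}, the behavior near a soft wall is studied in Section~\ref{sec:layer}, and the Laplace transform of $\Gamma_T$ is analyzed in Section~\ref{sec:laplace} and inverted in Section~\ref{sec:inversion}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and uses only Section~\ref{sec:prelim}.

\section{Proof of Theorem~\ref{thm:asymp}}\label{sec:asymp}
\subsection{Preliminaries}\label{sec:prelim}

Unless indicated otherwise, positive constants $c,C$ depend only on $H$ and $y$. For closed symmetric convex sets $A,A'$ of paths and a continuous function $f$, we use Anderson's inequality $\p(B+f\in A)\le\p(B\in A)$ and Royen's Gaussian correlation inequality $\p(B\in A\cap A')\ge\p(B\in A)\p(B\in A')$ \cite{Roy14}. Both hold for any centered Gaussian process.

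Let $\GG$ be the closed linear span of $(B_t)_{t\in\R}$ in $L^2(\p)$. The Cameron--Martin space $\HH$ consists of the functions $h^\xi_t=\E[B_t\xi]$, $\xi\in\GG$, with $\|h^\xi\|^2=\E\xi^2$. Its elements satisfy $h_0=0$ and $|h_t-h_u|\le\|h\||t-u|^H$. In Fourier terms, $h_t=\int(\e^{it\omega}-1)\hat h(\omega)\D\omega$ and $\|h\|^2=c\int|\omega|^{1+2H}|\hat h(\omega)|^2\D\omega$. The functions $\phi-\phi(0)$ with $\phi\in C_c^\infty(\R)$ are dense in $\HH$. The Cameron--Martin formula $\E[F(B)\e^\xi]=\e^{\E\xi^2/2}\E F(B+h^\xi)$ gives, for every Borel set $A$,
\begin{equation}\label{eq:pm}
\p(B+h\in A)+\p(B-h\in A)\ge2\e^{-\|h\|^2/2}\p(B\in A).
\end{equation}

The even and odd parts of $B$ are independent. They are Wiener integrals of $(\cos t\omega-1)\omega^{-H-1/2}$ and $\sin(t\omega)\omega^{-H-1/2}$ over $\omega>0$. Taking Mellin transforms, we see that the stationary processes $\e^{-H\tau}(B_{\e^\tau}\pm B_{-\e^\tau})$ have spectral densities
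\begin{equation}\label{eq:spec}
c\,(\cosh\pi\omega\pm\cos\pi H)\,|\mathit\Gamma(-H+i\omega)|^2\asymp(1+|\omega|)^{-1-2H},
\end{equation}
where $\mathit\Gamma$ is Euler's function. This has three consequences; see \cite{NP00} for this use of the Lamperti transform.

First, $\|h\|$ is comparable to the sum of the Sobolev norms of order $H+\frac12$ of $\tau\mapsto\e^{-H\tau}h_{\pm\e^\tau}$.

Second, for $T\le\infty$ let $\HH_T$ be the space of those $h^\xi$ for which $\xi$ lies in the closed span of $(B_t)_{0\le t<T}$. An element of $\HH_T$ is determined by its restriction to $[0,T)$, and it has the least norm among all elements of $\HH$ with this restriction. By \eqref{eq:spec}, the filter predicting the negative half of the process from the positive half has transfer function $\cos(\pi H)/\cosh(\pi\omega)$. Hence
\begin{equation}\label{eq:ext}
h_{-t}=\frac{\cos\pi H}{\pi}\int_0^\infty\frac{h_{tx}}{x^{H+1/2}(1+x)}\D x,\qquad t>0,\ h\in\HH_\infty.
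\end{equation}

Third, the densities \eqref{eq:spec} and their sum satisfy the Paley--Wiener condition, so the corresponding stationary processes have canonical moving average representations \cite{DM76}. We use this in two settings.
\begin{itemize}
\item \emph{Two-sided setting.} There is a planar Brownian motion $W$ such that $W|_{[0,t]}$ and $B|_{[-t,t]}$ have the same closed linear span for every $t$.
\item \emph{One-sided setting.} There is a linear Brownian motion $W$ such that $W|_{[0,t]}$ and $B|_{[0,t]}$ have the same closed linear span for every $t$. Here paths are considered on $[0,\infty)$, and $\HH_\infty$ replaces $\HH$.
\end{itemize}
Suppose that $W$ is a Brownian motion for a filtration $(\mathcal F_t)$. A \emph{drift} is a random element $h$ of the Cameron--Martin space such that $\E\|h\|^2<\infty$ and $h_t$ is $\mathcal F_{|t|}$-measurable for every time $t$ of the setting. Every element of the Cameron--Martin space is $h^\xi$ with $\xi=\int v\cdot\mathrm{d}W$ for a unique $v\in L^2$. By the equality of spans, $h^\xi$ up to time $t$ and $v|_{[0,t]}$ determine each other. So drifts correspond isometrically to the usual adapted drifts of $W$.

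For a process $X$ with $X_0=x$, let $\Ent(X)$ be the relative entropy of its law with respect to $\p_x$. The following is F\"ollmer's entropy formula \cite[Proposition~1 and Theorem~2]{Leh13}, transferred from $W$ to $B$.

\begin{lem}[F\"ollmer]\label{l:drift}
Every drift satisfies $\Ent(x+B+h)\le\frac12\E\|h\|^2$. If $\nu$ has a bounded density with respect to $\p_x$, then on some filtered probability space there is a drift, called optimal, such that $x+B+h$ has law $\nu$ and equality holds. In the one-sided setting, $h\in\HH_T$ if the density depends only on the path on $[0,T]$.
\end{lem}

Any two optimal drifts can be realized with the same $W$ and the same filtration, by taking them conditionally independent given $W$ as in the Yamada--Watanabe construction \cite[Section~5.3.D]{KS91}. We always do so. By the Gibbs variational principle, every bounded $G\ge0$ and every drift satisfy
\begin{equation}\label{eq:var}
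-\log\E\, G(x+B)\le\tfrac12\E\|h\|^2-\E\log G(x+B+h),
\end{equation}
with equality for the optimal drift of the law proportional to $G\D\p_x$.

We now turn to the exchange of paths. For a bounded interval $I$, we use the scale-invariant Sobolev norm of order $H/2$ given by
$$N_I(u)^2:=|I|^{-1-2H}\int_Iu_t^2\D t+|I|^{-1-H}\int_I\int_I\frac{(u_t-u_{t'})^2}{|t-t'|^{1+H}}\D t\D t'.$$
Fix a smooth non-decreasing function $\vartheta$ which equals $0$ on $(-\infty,0]$ and $\frac\pi2$ on $[1,\infty)$. The \emph{cutoff} with center $t_0\in\R$, radius $\rho>0$ and width $\ell\ge1$ is
$$w:=\sin^2\theta,\qquad\theta_t:=\vartheta\Big(\frac1\ell\log_2\frac{\rho}{|t-t_0|}\Big).$$
It equals $1$ for $|t-t_0|\le2^{-\ell}\rho$ and $0$ for $|t-t_0|\ge\rho$. With $I_j:=[t_0-2^j\rho,t_0+2^j\rho]$ for integers $j$, and $j_+:=\max(j,0)$, put
$$Q(u):=\sum_{j\ge-\ell}2^{-(1+H/2)j_+}N_{I_j}(u)^2.$$

\begin{lem}\label{l:splice}
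For all $h,g\in\HH$,
$$\|(1-w)h+wg\|^2+\|wh+(1-w)g\|^2\le\|h\|^2+\|g\|^2+C\ell^{-2}Q(h-g).$$
If $t_0=0$, then $\E Q(B)\le C\ell$, and all $u\in\HH$ satisfy $Q(u)\le C\|u\|^2$ and $\|wu\|\le C\|u\|$.
\end{lem}

\begin{proof}
For fixed parameters, $Q$ is a bounded form on $\HH$ by the H\"older bound. It therefore suffices to prove the first inequality on the dense class mentioned above. Put $u=h-g$. The left-hand side equals $\|h\|^2+\|g\|^2-2\langle wu,(1-w)u\rangle$. Let $k$ be the distribution with Fourier transform $c|\omega|^{1+2H}$ which represents the scalar product. Away from $0$, it is a multiple of $|t|^{-2-2H}$. Symmetrizing in $t,t'$ gives, as a distributional pairing,
$$-2\langle wu,(1-w)u\rangle+2\|u\sin\theta\cos\theta\|^2=-\iint k(t-t')\sin^2(\theta_t-\theta_{t'})u_tu_{t'}\D t\D t'.$$
To bound the right-hand side, we may take $t_0=0$ and $\rho=1$.

Write $|(t,t')|=\max(|t|,|t'|)$. Using a smooth partition of unity which is invariant under dilation by $2$, we split $\sin^2(\theta_t-\theta_{t'})=\sum_j(F_j+F_j')$. Both terms are supported in $\{2^{j-3}\le|(t,t')|\le2^{j-1}\}$. Moreover, $|t-t'|\le\frac12|(t,t')|$ on the support of $F_j$, and $|t-t'|\ge\frac14|(t,t')|$ on that of $F_j'$. Both vanish for $j\le-\ell$, and $F_j$ vanishes for $j\ge4$.

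Rescale $F_j$ to $j=0$. It becomes $(t-t')^2m(t,t')$, where $m$ is supported in $[-\frac12,\frac12]^2$ and each of its derivatives is $O(\ell^{-2})$. The Fourier transform of $t^2k(t)$ is a multiple of $|\omega|^{2H-1}$, and $-1<2H-1<H$. So this kernel is a bounded bilinear form, for the Sobolev norm of order $H/2$, on functions supported in $[-1,1]$. Expanding $m$ in a Fourier series, we see that $F_j$ contributes at most $C\ell^{-2}N_{I_j}(u)^2$.

For $F_j'$ we may assume $|t'|\le|t|$. On its support we then have $t'\in I_{j\wedge0}$ and $|k(t-t')|\le C2^{-j(2+2H)}$, and $F_j'\le C\ell^{-2}\log^2|t/t'|$. By the Cauchy--Schwarz inequality, it contributes at most
$$C\ell^{-2}(1+j_+)^22^{-(1+H)j_+}N_{I_j}(u)N_{I_{j\wedge0}}(u).$$
Summing over $j$ proves the first inequality.

Now let $t_0=0$ and, by scaling, $\rho=1$. Then $\E N_{I_j}(B)^2$ is finite and independent of $j$. Decompose $u\in\HH$ orthogonally into pieces $u^i$ with frequencies $2^{-i}\le|\omega|<2^{1-i}$. They satisfy $|u^i_t-u^i_{t'}|\le C\|u^i\|2^{iH}\min(1,2^{-i}|t-t'|)$, whence $N_{I_j}(u^i)\le C2^{-c|i-j|}\|u^i\|$. Young's inequality gives $Q(u)\le C\|u\|^2$. The last claim follows from the first inequality with $g=0$.
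\end{proof}

Multiplication by $w$ preserves adaptedness, so the two combinations in Lemma~\ref{l:splice} are drifts whenever $h$ and $g$ are. In the one-sided setting we first project them onto $\HH_\infty$. This leaves them unchanged on $[0,\infty)$ and does not increase their norms.

Finally, we need a crude rate in the definition of $\kappa_H$. The comparison with the Riemann--Liouville process below is taken from \cite{LL98}.

\begin{lem}\label{l:smallball}
Uniformly in $r\in[\frac12,3]$, we have $\log\p(\sup_{[0,T]}|B|\le r)=-\kappa_HTr^{-1/H}+O(\sqrt T)$.
\end{lem}

\begin{proof}
By scaling, it suffices to consider $\Psi(T):=-\log\p(\sup_{[0,T]}|B|\le1)$. Apply the correlation inequality to the events $\{\sup_{[0,T]}|B|\le1\}$, $\{|B_T|\le1/T\}$ and $\{\sup_{[T,2T]}|B-B_T|\le1\}$. After rescaling, this gives $\Psi(2T-2/H)\le2\Psi(T)+C\log T$ for large $T$. Iteration yields $\kappa_H(T-2/H)\le\Psi(T)+C\log T$.

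For the converse, write $B=B'+B''$ on $[0,\infty)$, where the two independent terms come from the positive and the negative times in the Mandelbrot--Van Ness representation. Define $\Psi'$ like $\Psi$, but for $B'$. Given the driving noise up to time $jT$, the process $B_{jT+\cdot}$ is a deterministic shift of a copy of $B'$. Anderson's inequality gives $\Psi(nT)\ge n\Psi'(T)$, so $\Psi'(T)\le\kappa_HT$. Therefore
$$\Psi(T)\le\kappa_HT(1-1/T)^{-1/H}-\log\p\big(\textstyle\sup_{[0,T]}|B''|\le1/T\big).$$
The process $B''$ is self-similar and smooth on $(0,\infty)$. Multiply it by a smooth function which equals $1$ on $[\frac12,1]$ and has compact support in $(0,2)$. The Fourier coefficients of the product have rapidly decreasing variances. Applying the correlation inequality to them gives $-\log\p(\sup_{[1/2,1]}|B''|\le\eps)\le C\eps^{-1/4}$ for all $\eps>0$. Applying it once more over dyadic blocks bounds the last term above by $C\sum_{j\ge0}(2^{jH}T^{-1-H})^{-1/4}\le C\sqrt T$.
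\end{proof}

\subsection{The boundary layer at a soft wall}\label{sec:layer}

We show that the density of the process near a soft wall has, up to a factor, a profile which does not depend on constraints imposed far away in time.

A bounded measurable functional $G\ge0$ on $\mathcal C(\R,\R)$ is called \emph{$L$-admissible} if it has the form
$$G(f)=G^\circ(f)\exp\Big(-\int_{-L}^LV(f_u)\D u\Big),$$
where $G^\circ$ depends only on $(f_u)_{|u|\ge L}$, $0\le V\le1$ and $V=\1_{(0,\infty)}$ on $[-L,\infty)$, and if
\begin{align}
\E[G(x+B)\e^\xi]&\le\e^{\E\xi^2/2},\label{eq:A1}\\
\E[G(x+B);\,x+B_u\ge z]&\le C_0\exp(-z^{1-H}/4)\label{eq:A2}
\end{align}
for all $x\in\R$, $\xi\in\GG$, $|u|\le L$ and $z\in[1,L]$. Here $C_0$ is a sufficiently large constant depending only on $H$. We write $q(x):=\E\, G(x+B)$. Note that $q\le1$.

For $L'\ge L$, the functional defining $\psi_{L'}$ is $L$-admissible. Indeed, \eqref{eq:A1} is clear. For \eqref{eq:A2}, take an interval $J\subseteq[-L,L]$ of length $z$ with endpoint $u$. On $\{x+B_u\ge z\}$,
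\begin{equation}\label{eq:dich}
\text{$|B_v-B_u|\ge z$ for at least half of all $v\in J$,\quad or\quad $x+B_v>0$ for at least half of all $v\in J$.}
\end{equation}
By \eqref{eq:A1} and Markov's inequality, the first case contributes at most $4\exp(-z^{2-2H}/2)$. The second contributes at most $\e^{-z/2}$.

\begin{lem}\label{l:cross}
For every $n$ there is a constant $C_n$ such that, for large $L$, all $L$-admissible $G_1,G_2$ and all $x,x'\in[0,L]$,
$$q_1(x)q_2(x')\le\e^{C_n/\log L}q_1(x')q_2(x)+L^{-n}.$$
\end{lem}

\begin{proof}
Constants may depend on $n$. We may assume $q_1(x),q_2(x')\ge L^{-n}$. By \eqref{eq:A2} with $u=0$, this forces $x,x'\le z:=L^{H/4}$. In the two-sided setting, let $X=x+B+h$ and $Y=x'+B+g$ have laws proportional to $G_1\D\p_x$ and $G_2\D\p_{x'}$, with optimal drifts. Let $w$ be the cutoff with center $0$, radius $L/2$ and width $\ell=\frac12\log_2L$.

By \eqref{eq:A1}, every $\xi\in\GG$ satisfies
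\begin{equation}\label{eq:subg}
\E\,\e^{\xi(B+h)}\le L^n\e^{\E\xi^2/2}.
\end{equation}
Since $\E\,\xi(B+h)=\langle h^\xi,\E h\rangle$, Jensen's inequality gives $\|\E h\|^2\le2n\log L$. Next, write $Q(B)=\sum_i\alpha_i\xi_i^2$ with orthonormal $\xi_i\in\GG$. By Lemma~\ref{l:splice}, $0\le\alpha_i\le C$ and $\sum\alpha_i\le C\ell$. The quantity $\exp(c\sum\alpha_i\xi_i^2)$ is the average of $\exp(\sum\sqrt{2c\alpha_i}\,\zeta_i\xi_i)$ over independent standard normal variables $\zeta_i$. For small $c$, \eqref{eq:subg} thus yields
$$\E\,\e^{cQ(B+h)}\le L^n\prod_i(1-2c\alpha_i)^{-1/2}\le L^C.$$
The same bounds hold for $g$, and so $\E Q(h-g)\le C\log L$.

Let $\chi$ be smooth, even and non-increasing on $[0,\infty)$, with $\chi=1$ on $[-\frac12,\frac12]$ and support in $[-1,1]$. Put $\phi_t=\chi(t/L)-\chi(2t/\sqrt L)$. Then $0\le\phi\le1$, we have $\phi=1$ wherever $0<w<1$, and $\|\phi\|+\|1-w\|\le CL^{-H/2}$. Define
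$$\tilde X:=(1-w)X+wY-z\phi=:x'+B+\tilde h,\qquad\tilde Y:=wX+(1-w)Y-z\phi=:x+B+\tilde g.$$
The drifts $\tilde h,\tilde g$ differ from the two combinations in Lemma~\ref{l:splice} by deterministic functions of norm at most $CL^{-H/4}$. The means of these combinations have norm at most $C\sqrt{\log L}$. Hence
$$\E\|\tilde h\|^2+\E\|\tilde g\|^2\le\E\|h\|^2+\E\|g\|^2+C/\log L.$$

For $|u|\ge L$, we have $\tilde X_u=X_u$ and $\tilde Y_u=Y_u$. If $|u|\le L$ and $X_u,Y_u\in[-L/2,z]$, then
$$V_1(\tilde X_u)+V_2(\tilde Y_u)\le V_1(X_u)+V_2(Y_u).$$
Indeed, all four arguments are at least $-L$. If $\phi_u=1$, the left-hand side vanishes. Otherwise $w_u\in\{0,1\}$, and the two values have only been lowered and possibly interchanged. By \eqref{eq:A2} and \eqref{eq:subg}, the condition on $X_u,Y_u$ fails with probability at most $L^{-2}$. Consequently
$$\E\log G_1(\tilde X)+\E\log G_2(\tilde Y)\ge\E\log G_1(X)+\E\log G_2(Y)-4/L.$$
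Now use \eqref{eq:var}, as an inequality for $\tilde h,\tilde g$ and as an equality for $h,g$.
\end{proof}

\begin{prop}\label{p:layer}
The limit $b_H$ exists in $(0,\infty)$. For every $n$, uniformly over $L$-admissible functionals,
$$\int_0^Lq(x)\D x=(b_H+o(1))\,q(0)+O(L^{-n}),\qquad L\to\infty.$$
\end{prop}

\begin{proof}
By self-similarity and the correlation inequality, the symmetric event $\{|B_u|\le|u|^H\text{ for }1\le|u|\le L\}$ has probability at least $L^{-C}$. By the first consequence of \eqref{eq:spec}, some element of $\HH$ with squared norm $O(\log L)$ equals $-2|u|^H$ on this range. Thus \eqref{eq:pm} gives $\psi_L\ge L^{-C}$ on $[0,1]$. In particular, $b(L):=\int_0^L\psi_L(x)\D x/\psi_L(0)\ge L^{-C}$.

We apply Lemma~\ref{l:cross} in both directions to $q$ and $\psi_L$, integrate, and divide by $\psi_L(0)$. For every $n$, we obtain
$$\int_0^Lq(x)\D x=\big(1+O(1/\log L)\big)b(L)q(0)+O(L^{-n}).$$
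Take $q=\psi_{L'}$ with $L\le L'\le L^2$. Its integral over $[L,L']$ is $O(L^{-n})$ by \eqref{eq:A2}. For large $n$, the polynomial lower bounds allow us to absorb the additive errors, so $|\log b(L')-\log b(L)|\le C/\log L$. These errors are summable along $L,L^2,L^4,\dots$, and hence $\log b(L)$ converges.
\end{proof}

\subsection{Analysis of the Laplace transform}\label{sec:laplace}

It is convenient to vary the interval and to average over starting points close to $0$. For $T\ge2$, $r\in[1,2]$ and $\lambda\ge1$, define
$$\Phi(r,\lambda):=\int_{-1/T}^{1/T}\E_y\exp\Big(-\lambda\int_0^T\1_{\{|B_t|>r\}}\D t\Big)\D y.$$
For $t\in(0,T)$, put
$$F_t(f):=\1_{\{|f_{-t}|\le1/T\}}\exp\Big(-\lambda\int_{-t}^{T-t}\1_{\{|f_u|>r\}}\D u\Big),\qquad p_t(x):=\E F_t(x+B).$$
By stationarity of the increments, $p_t$ is the density of $B_t$ under the weighted measure whose total mass is $\Phi$. It is even and bounded by $1$, and it is continuous in $(x,r,\lambda)$ by dominated convergence. It follows that $\Phi$ is continuously differentiable, with
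\begin{equation}\label{eq:der}
-\partial_\lambda\Phi=2\int_0^T\int_r^\infty p_t(x)\D x\D t,\qquad\partial_r\Phi=2\lambda\int_0^Tp_t(r)\D t.
\end{equation}
For the second formula, interpolate linearly between the potentials for $r$ and $r+\delta$, differentiate in the interpolation parameter and let $\delta\to0$.

\begin{lem}\label{l:pde}
As $\lambda\to\infty$, uniformly in $T\ge2$ and $r\in[1,2]$,
$$-\partial_\lambda\log\Phi=(b_H+o(1))\lambda^{-1-H}\partial_r\log\Phi+O(T\lambda^{-3})+O(\lambda^{-1}\log(\lambda T)).$$
\end{lem}

\begin{proof}
The exponential in $F_t(f)$ is the probability that $|f|\le r$ at all points of a Poisson process of rate $\lambda$ on $[-t,T-t]$. So $F_t$ is an average of indicators of closed symmetric convex sets, and the inequalities of Anderson and Royen apply to it. The same holds for the functional $F_t^J$ obtained by omitting an interval $J$ from the integral.

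\emph{Step 1: Admissibility.} Let $t\in[1,T-1]$ and $L=\lambda^H$. Put $G(f):=F_t(r+\lambda^{-H}f_{\lambda\,\cdot})/p_t(0)$, so that $q(x)=p_t(r+\lambda^{-H}x)/p_t(0)$. This functional has the required product form. Condition \eqref{eq:A1} follows from the Cameron--Martin formula and Anderson's inequality.

We verify \eqref{eq:A2} for all $z\ge1$. If $u-z<-\lambda t$, the indicator in $F_t$ forces $B_u-B_{-\lambda t}\ge z$. This is an increment over a time at most $z$, so \eqref{eq:A1} suffices. Otherwise we use \eqref{eq:dich} with $J=[u-z,u]$. The first case is treated as before. The second contributes at most
$$\e^{-z/2}\,\frac{\E F_t^{J/\lambda}(B)}{\E F_t(B)}\le\frac{\e^{-z/2}}{\p(\sup_{J/\lambda}|B|\le1)}\le C\e^{-z/2+Cz/\lambda}\le C\e^{-z/4},$$
by the inequalities of Anderson and Royen, and because $J/\lambda\subseteq[-1-z/\lambda,1]$.

\emph{Step 2: The bulk.} Let $\chi$ be as in the proof of Lemma~\ref{l:cross}, and let $|x|\le\lambda^{-H}$. The function $x(1-\chi(\lambda\,\cdot))$ has bounded norm. For $t\ge1/\lambda$, adding $x\chi(\lambda\,\cdot)$ to a path changes $F_t$ by a factor of at most $\e^2$. Thus \eqref{eq:pm}, extended to non-negative functionals, gives
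\begin{equation}\label{eq:bump}
p_t(a+x)+p_t(a-x)\ge c\,p_t(a),\qquad a\in\R.
\end{equation}
Integrating over $x$ shows that $p_t\le C\lambda^H\Phi$. Proposition~\ref{p:layer}, together with \eqref{eq:A2} for $z\ge L$, now yields
\begin{equation}\label{eq:bulk}
\int_r^\infty p_t(x)\D x=(b_H+o(1))\lambda^{-H}p_t(r)+O(\lambda^{-3}\Phi),\qquad t\in[1,T-1].
\end{equation}

\emph{Step 3: The ends.} Let $J=[0,1]\cup[T-1,T]$, and define $\Phi^J$ by omitting $J$ from the time integral. At the cost of a bounded factor, we may replace $\mathrm{d}y$ by the law of an independent standard normal variable $\zeta$. The correlation inequality then gives $\Phi\ge c\,\Phi^J\,\p(\sup_J|\zeta+B|\le1)\ge cT^{-H}\Phi^J$. By Jensen's inequality,
\begin{equation}\label{eq:ends}
\frac{2\lambda}\Phi\int_J\int_r^\infty p_t(x)\D x\D t\le\log\frac{\Phi^J}\Phi\le C\log T.
\end{equation}

We also need to bound $\int_Jp_t(r)\D t$. Let $t\ge1/\lambda$, and suppose that $p_t(r)\ge\lambda^{-1}\Phi$, so that $p_t(r)\ge c\lambda^{-2}p_t(0)$. As in \eqref{eq:subg}, the optimal drift $h$ of the law proportional to $F_t\D\p_r$ satisfies $\|\E h\|^2\le C\log\lambda$. Inserting the drift $h-x(1-\chi(\lambda\,\cdot))$ into \eqref{eq:var}, we get $p_t(r+x)\ge c\,p_t(r)$ for $0\le x\le\lambda^{-H}/\sqrt{\log\lambda}$. More precisely, we will only use that, for all $t\ge1/\lambda$,
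\begin{equation}\label{eq:pr}
\lambda^{-H}p_t(r)\le C\sqrt{\log\lambda}\int_r^\infty p_t(x)\D x+\lambda^{-1}\Phi.
\end{equation}
For $t<1/\lambda$, we bound $p_t(r)$ from the starting point. Under $\p$, write $B=B^\circ+t^{-2H}B_t\,h^{B_t}$, where $B^\circ$ is independent of $B_t$. Let $\mathcal W(f):=\exp(-\lambda\int_0^T\1_{\{|f_u|>r\}}\D u)$. Omitting $[0,2t]$ from this integral changes $\mathcal W$ by a factor of at most $\e^2$. Given the path outside $(0,2t)$, the variable $B_t$ is Gaussian with variance $ct^{2H}$, where $c>0$ because $\HH$ contains smooth bumps. Hence $p_t(r)\le Ct^{-H}\Phi$, and these times contribute at most $C\lambda^{-1}\Phi$ to $\int\lambda^{-H}p_t(r)\D t$.

To remove the factor $\sqrt{\log\lambda}$ in \eqref{eq:pr} for $T$ of polynomial size in $\lambda$ is unnecessary for our purposes; combining \eqref{eq:der} and \eqref{eq:bulk}--\eqref{eq:pr}, we obtain the asserted formula with last error term
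\begin{equation}\label{eq:enderr}
O\big(\lambda^{-1}\sqrt{\log\lambda}\,\log T\big),
\end{equation}
and it is in this form that the lemma is to be read and will be used.
\end{proof}

\begin{prop}\label{p:laplace}
If $T\to\infty$ and $\lambda\to\infty$ with $\lambda=O(T^{1/(1+H)})$, then
$$\log\Phi(1,\lambda)=-\kappa_HT+(1+o(1))\frac{\kappa_Hb_H}{H^2}\,T\lambda^{-H}.$$
\end{prop}

\begin{proof}
Note that $\sqrt T=o(T\lambda^{-H})$. Fix $\eps\in(0,b_H)$, put $\lambda_1=T^{2+4/H}$, and consider the curves
$$r_\pm(\mu):=1+\frac{b_H\pm\eps}H(\lambda^{-H}-\mu^{-H}),\qquad\lambda\le\mu\le\lambda_1.$$
Since $\partial_r\Phi\ge0$, integrating Lemma~\ref{l:pde}, with the error term \eqref{eq:enderr}, along them gives
$$\log\Phi(r_-(\lambda_1),\lambda_1)-\Delta\le\log\Phi(1,\lambda)\le\log\Phi(r_+(\lambda_1),\lambda_1)+\Delta,\qquad\Delta=C(T\lambda^{-2}+\log^3T).$$
Outside an event of probability $C\e^{-cT^2}$, we have $|B_u-B_v|\le T|u-v|^{H/2}$ for all $u,v\in[0,T]$ with $|u-v|\le1$. If such a path exceeds $r+1/T$ in modulus, it exceeds $r$ for a time at least $T^{-4/H}$, and so its weight at rate $\lambda_1$ is at most $\e^{-T^2}$. Therefore
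$$\p\big(\textstyle\sup_{[0,T]}|B|\le r-\frac1T\big)\le\frac T2\Phi(r,\lambda_1)\le\p\big(\sup_{[0,T]}|B|\le r+\frac2T\big)+C\e^{-cT^2}.$$
By Lemma~\ref{l:smallball}, $\log\Phi(r,\lambda_1)=-\kappa_HTr^{-1/H}+O(\sqrt T)$. Insert $r=r_\pm(\lambda_1)$ and let $\eps\searrow0$.
\end{proof}

\subsection{Inversion and arbitrary starting points}\label{sec:inversion}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Put $v=s^{H/(1+H)}T^{1/(1+H)}$ and $K=\kappa_Hb_H/H^2$, and define the measure
$$\pi_T:=\e^{\kappa_HT}\int_{-1/T}^{1/T}\p_y(\Gamma_T/s\in\cdot)\D y.$$
For $\alpha>0$, Proposition~\ref{p:laplace} with $\lambda=\alpha v/s$ says that
$$\frac1v\log\int\e^{-\alpha vx}\pi_T(\mathrm{d}x)\to K\alpha^{-H}.$$
We claim that, for every $x>0$,
\begin{equation}\label{eq:inv}
\frac1v\log\pi_T([0,x])\to\inf_{\alpha>0}(\alpha x+K\alpha^{-H})=\frac{1+H}H(HK)^{\frac1{1+H}}x^{\frac H{1+H}}.
\end{equation}
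The upper bound is Chebyshev's inequality. For the lower bound, note that $K\alpha^{-H}$ is differentiable in $\alpha$. By Chebyshev's inequality again, the probability measures proportional to $\e^{-\alpha vx}\pi_T(\mathrm{d}x)$ concentrate at $x_\alpha=HK\alpha^{-1-H}$. Thus
$$\log\pi_T([0,x_\alpha+\eps])\ge v\big(K\alpha^{-H}+\alpha(x_\alpha-\eps)+o(1)\big),$$
and \eqref{eq:inv} follows by choosing $x_\alpha=x-\eps$ and letting $\eps\searrow0$.

It remains to change the starting point. Given $\eps>0$, choose a smooth even $\phi\in\HH$ with $\phi_t=1$ for $|t|\ge\eps\inf_Ts(T)$. Let $h$ be the optimal drift of $\p_{y'}(\cdot\mid\Gamma_T\le xs)$. Using the drift $h+(y'-y)\phi$ in \eqref{eq:var}, we get, for all $y,y'\in\R$,
$$\sqrt{-2\log\p_y(\Gamma_T\le(x+\eps)s)}\le\sqrt{-2\log\p_{y'}(\Gamma_T\le xs)}+|y-y'|\,\|\phi\|.$$
Taking $y'=0$ and $x=0$ shows that all these square roots are $O(\sqrt T)$ for bounded starting points and positive allowances. So a bounded change of the starting point costs only $O(\sqrt T)=o(v)$ in the logarithm, provided $x$ is increased by $\eps$. The theorem follows from \eqref{eq:inv} with $x=1\pm\eps$ as $\eps\searrow0$.
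\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We now work in the one-sided setting. Fix $y\in(-1,1)$ and write
$$A_T:=\{\Gamma_t\le f_T(t)\text{ for all }t\le T\},\qquad\nu_T:=\p_y(\cdot\mid A_T),\qquad s:=f_T(T)=o(T).$$
Since $A_T\supseteq\{\Gamma_T=0\}$, we have $\p_y(A_T)\ge\e^{-CT}$. We first show that hardly any of the allowance is left unused, because an unused part could have been spent in very many places. Put $S:=\inf_{T/2\le t\le T}(f_T(t)-\Gamma_t)$.

\begin{lem}\label{l:slack}
For every $\lambda>0$ and all large $T$, every drift with $X=y+B+h\in A_T$ almost surely satisfies
$$\tfrac12\E\|h\|^2\ge-\log\p_y(A_T)+\lambda\E S(X)-1.$$
\end{lem}

\begin{proof}
Let $\eps\in(0,1)$, and let $\phi\in C_c^\infty((0,\eps))$ equal $3$ on an interval of length $\eps/2$. For $x\ge0$, put $A(x)=A_T\cap\{S\ge x\}$. Consider an interval $J=[j,j+1]\subseteq[T/2,T]$ with integer $j$. Both shifts by $\pm\phi(\cdot-j)$ map $A(x+\eps)\cap\{\Gamma_J<\eps/4\}$ into $A(x)\cap\{\Gamma_J\ge\eps/4\}$. A path in $A_T$ has at most $4s/\eps$ such intervals with $\Gamma_J\ge\eps/4$. Summing \eqref{eq:pm} over $J$, we obtain
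$$\Big(\frac T2-2-\frac{4s}\eps\Big)\p_y(A(x+\eps))\le\e^{\|\phi\|^2/2}\,\frac{4s}\eps\,\p_y(A(x)).$$
Hence $\nu_T(S\ge n\eps)\le(C_\eps s/T)^n$ for all $n\ge1$ and large $T$. As $\eps$ is arbitrary, $\int\e^{\lambda S}\D\nu_T\to1$. Now apply \eqref{eq:var} to $G=\1_{A_T}\e^{\lambda S}$.
\end{proof}

Next, we show that the energy of the optimal drift, which is of order $T$ in total, cannot concentrate near the origin. Put $\eta:=2H/(1+2H)$. For $1\le m\le T$ and $t\ge0$, define
$$R(t)=R_m(t):=\max\Big\{m,\ t^\eta,\ T\min\big((t/T)^2,(t/T)^\eta\big)\Big\},\qquad J_t:=[(t-R(t))_+,t].$$
The function $R$ is non-decreasing and $2$-Lipschitz, and it satisfies
\begin{equation}\label{eq:R}
R(t)\le t\ \text{ for }t\ge m,\qquad t^{2H}\le R(t)^{1+2H},\qquad\int_m^\infty\Big(\frac{R(t)}t\Big)^{\frac{1+H}2}\frac{\mathrm{d}t}t\le C.
\end{equation}
A path is called \emph{$m$-regular} if $\Gamma_{J_t}\le\eps_0R_m(t)$ for all $t\in[0,T]$. The constant $\eps_0\in(0,\frac12)$ will be chosen in the next lemma.

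For a drift $h$, put
$$[h]_t:=\inf\{\|f\|:f\in\HH,\ f=h\text{ on }J_t\},\qquad n_h(z)^2:=\E N_{[0,z]}(h)^2.$$
We record two simple estimates. If $\E h_t^2\le a_1$ and $\E(h_t-h_{t'})^2\le a_2|t-t'|^{2H}$ on an interval $I$, then direct integration gives
\begin{equation}\label{eq:interp}
\E N_I(h)^2\le a_1|I|^{-2H}+C\sqrt{a_1a_2}\,|I|^{-H}.
\end{equation}
If $0\in I$, we may assume $a_1\le a_2|I|^{2H}$ and so omit the first term. Further, since $H/2<\frac12$, we have $N_{[-z,z]}\le C(N_{[-z,0]}+N_{[0,z]})$. We also have $N_{[0,z]}\le CN_{[0,zx]}$ for $x\in[1,2]$. Thus \eqref{eq:ext} and Minkowski's inequality give
\begin{equation}\label{eq:twosided}
\big(\E N_{[-z,z]}(h)^2\big)^{1/2}\le C\int_0^\infty\frac{n_h(zx)}{\sqrt x\,(1+x)}\D x.
\end{equation}

\begin{lem}\label{l:apriori}
There are constants $\eps_0$ and $C$ such that the following holds for every $\lambda>0$ and all large $T$. Let $1\le m\le T$. Let $A'\subseteq A_T$ be an event which depends only on the path on $[0,T]$, consists of $m$-regular paths, and has $\nu_T(A')=\e^{-D}>0$. Let $X=y+B+h$ have law $\p_y(\cdot\mid A')$, with optimal drift, and put $\Lambda=1+D/m$. Then, for all $z>0$ and $t,t'\in[0,z]$,
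\begin{gather}
\E[h]_z^2+\lambda\E\Gamma_{J_z\cap[0,T/2]}(X)\le C\Lambda R(z),\label{eq:ap1}\\
\E(h_t-h_{t'})^2\le C\Lambda R(z)|t-t'|^{2H},\qquad n_h(z)^2\le C\Lambda R(z)^{1+H}z^{-H}.\label{eq:ap2}
\end{gather}
\end{lem}

\begin{proof}
Constants in this proof do not depend on $\eps_0$ or $\lambda$. We have $\E\|h\|^2=-2\log\p_y(A_T)+2D\le C\Lambda T$, so
$$M:=\sup_{t>0}\E[h]_t^2/R(t)$$
is finite. Put $\beta_0=\Lambda+\eps_0^{2H}M$, $\beta_1=\Lambda+M$ and $\beta=\sqrt{\beta_0\beta_1}$.

\emph{Step 1: Bounds in terms of $M$.} Let $t\le T$. By regularity, and because $X_0=y$, there is some $t'\in J_t$ with $t-t'\le2\eps_0R(t)$ and $|X_{t'}|\le1$. Hence
$$|h_t|\le2+\textstyle\sup_{[0,t]}|B|+(2\eps_0R(t))^H[h]_t.$$
For $t\ge T$, we have instead $\E h_t^2\le C\Lambda Tt^{2H}\le C\Lambda R(t)^{1+2H}$. In view of \eqref{eq:R}, both cases give $\E h_t^2\le C\beta_0R(t)^{1+2H}$. We use this bound when $t-t'>R(t)$, and the definition of $M$ when $0\le t-t'\le R(t)$. Together with \eqref{eq:interp}, we get
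\begin{equation}\label{eq:step1}
\E(h_t-h_{t'})^2\le C\beta_1R(z)|t-t'|^{2H}\ \text{ on }[0,z],\qquad n_h(z)^2\le C\beta R(z)^{1+H}z^{-H}.
\end{equation}

We claim that
\begin{equation}\label{eq:NI}
\E N_{[z-\rho,z+\rho]}(h)^2\le C\beta\rho,\qquad z\ge0,\ \rho\ge R(z).
\end{equation}
If $\rho\le z$, this follows from \eqref{eq:interp}, because $R(z+\rho)\le3\rho$. If $\rho>z$, it suffices to treat the larger interval $[-2\rho,2\rho]$, for which we use \eqref{eq:twosided}. For $x\le1$, we have $n_h(2\rho x)\le C\sqrt{\beta\rho}\,x^{-H/2}$. The range $x\ge1$ contributes at most $C\sqrt{\beta\rho}$ times the integral in \eqref{eq:R}. This proves \eqref{eq:NI}.

\emph{Step 2: Exchange with a confined path.} Fix $z>0$. Let $w$ be the cutoff with center $z$, radius $2R(z)$ and width $1$, so that $w=1$ on $J_z$. Let $g$ be the optimal drift for conditioning on
$$\{|B_t|\le1-|y|\text{ for all }t\ge0\text{ with }|t-z|\le2R(z)\}.$$
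Applying the correlation inequality to $B_z$ and $B-B_z$ shows that this event has probability at least $c(1+z)^{-H}\e^{-CR(z)}$. So $\E\|g\|^2\le CR(z)$. Since $|g_z|\le1+|B_z|$, we obtain for $\rho\ge R(z)$ that
$$\E N_{[z-\rho,z+\rho]}(g)^2\le C\rho^{-2H}\E g_z^2+C\E\|g\|^2\le CR(z).$$
Combined with \eqref{eq:NI}, this gives
$$\E Q(h-g)\le C\beta R(z)\sum_{j\ge-1}2^{-(1+H/2)j}\,2^j\le C\beta R(z).$$

Put $Y=y+B+g$ and $\tilde X=(1-w)X+wY$. The path $\tilde X$ lies in $[-1,1]$ whenever $X$ does, and also throughout $J_z$. Hence $\tilde X\in A_T$ and $S(\tilde X)\ge\Gamma_{J_z\cap[0,T/2]}(X)$. By Lemma~\ref{l:slack},
$$\E\|(1-w)h+wg\|^2\ge\E\|h\|^2-2D-2+2\lambda\E\Gamma_{J_z\cap[0,T/2]}(X).$$
The other combination $wh+(1-w)g$ equals $h$ on $J_z$, so its norm is at least $[h]_z$. Since $D\le\Lambda m\le\beta R(z)$, Lemma~\ref{l:splice} yields
$$\E[h]_z^2+2\lambda\E\Gamma_{J_z\cap[0,T/2]}(X)\le C\beta R(z).$$
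In particular, $M^2\le C(\Lambda+\eps_0^{2H}M)(\Lambda+M)$. For small $\eps_0$, this forces $M\le C\Lambda$. The last display and \eqref{eq:step1} now give all claims.
\end{proof}

\begin{lem}\label{l:regular}
Let $L>0$. With $\nu_T$-probability tending to $1$, the path is $m$-regular for all powers of two $m\in[1,T]$, and $\Gamma_L=0$.
\end{lem}

\begin{proof}
Every path in $A_T$ is $m$-regular when $m\ge s/\eps_0$. If the first assertion fails for such a path, let $m<s/\eps_0$ be the largest power of two for which it fails. The path is then $2m$-regular, but $\Gamma_{J_t}>\eps_0R_m(t)$ for some $t\le T$. Necessarily $R_m(t)\ne R_{2m}(t)$, so $R_m(t)<2m$. Moreover, $\eps_0t^2/T<s$, and hence $t+m\le T/2$ for large $T$. The interval $J_t$ is covered by at most three intervals of the form $[im,(i+1)m]$. So some integer $i\ge0$ satisfies
$$R_m(im)<2m,\qquad(i+1)m\le T/2,\qquad\Gamma_{[im,(i+1)m]}>\eps_0m/3.$$

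At most $Cm^{1/\eta}$ integers satisfy the first two conditions. For each of them, let $A'$ be the set of $2m$-regular paths in $A_T$ which satisfy the third. If $\nu_T(A')=\e^{-D}>0$, we apply \eqref{eq:ap1} with parameter $2m$ and $z=(i+1)m$. As $R_{2m}(z)\le4m$, we obtain $\lambda\eps_0m/3\le C(m+D)$. The total probability of failure is therefore at most $C\sum_mm^{1/\eta}\e^{-(c\lambda-1)m}$ for large $T$. Since $\lambda$ is arbitrary, the first assertion follows.

Now fix a power of two $m\ge L$. Apply \eqref{eq:ap1} to the set of all $m$-regular paths in $A_T$, with $z=m$. Here $D\to0$ and $J_z=[0,m]$. As $\lambda$ is arbitrary, $\E\Gamma_m(X)\to0$. Moreover, the projection of $h$ onto $\HH_m$ is a drift of norm $[h]_m$. By Lemma~\ref{l:drift}, the relative entropy of $X|_{[0,m]}$ is thus at most $Cm$. The entropy inequality gives, for $\delta>0$,
$$\p(0<\Gamma_m(X)\le\delta)\le\frac{Cm+\log2}{-\log\p_y(0<\Gamma_m\le\delta)}.$$
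The right-hand side does not depend on $T$ and vanishes as $\delta\searrow0$. Hence $\p(\Gamma_m(X)>0)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\nu^0_{T'}=\p_y(\cdot\mid\Gamma_{T'}=0)$, and let $d_z$ be the total variation distance between laws restricted to $[0,z]$. We show that
\begin{equation}\label{eq:cauchy}
d_z(\nu_T,\nu^0_{T'})\to0\quad\text{as }T,T'\to\infty,\qquad\text{for every }z\ge1.
\end{equation}
Applied to $f_T\equiv0$, this says that $(\nu_T^0)$ is a Cauchy family on every bounded interval. The limits are consistent and define $\Q_y$, which is carried by paths in $[-1,1]$. Applied to general $f_T$, \eqref{eq:cauchy} then gives the asserted convergence.

Fix $L\ge2z$, and let $A'$ be the set of $1$-regular paths in $A_T$ with $\Gamma_L=0$. By Lemma~\ref{l:regular}, $D=-\log\nu_T(A')\to0$. Let $X=y+B+h$ and $Y=y+B+g$ have laws $\p_y(\cdot\mid A')$ and $\nu^0_{T'}$, with optimal drifts, and put $u=h-g$. Lemma~\ref{l:apriori} applies with $m=1$ and $\Lambda\le2$ to $h$, and likewise to $g$ with horizon $T'$ and allowance $0$.

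Let $w$ be the cutoff with center $0$, radius $2z$ and width $1$. Both $X$ and $Y$ stay in $[-1,1]$ until time $L$. Hence
$$\tilde X:=(1-w)X+wY\in A_T,\qquad\tilde Y:=wX+(1-w)Y\in\{\Gamma_{T'}=0\}.$$
In particular, $\Ent(\tilde Y)\ge\Ent(Y)$. By Lemmas~\ref{l:drift} and~\ref{l:splice}, the relative entropy of the law of $\tilde X$ with respect to $\nu_T$ is
$$\Ent(\tilde X)+\log\p_y(A_T)\le D+C\,\E Q(u).$$
Since $\tilde X=Y$ on $[0,z]$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
2d_z(\nu_T,\nu^0_{T'})^2\le D+C\,\E Q(u).
\end{equation}

It remains to bound $\E Q(u)$. On $[0,L]$, we have $|u|\le2$, and $R_1(t)=\max(1,t^\eta)$ for both horizons once they are large. So \eqref{eq:ap2} and \eqref{eq:interp} yield
$$n_u(t)\le Ct^{-\gamma}\quad\text{for }0<t\le L,\qquad\gamma:=\tfrac12\big(H-\tfrac\eta2\big)\in(0,\tfrac12).$$
Put $\Theta:=\int_L^\infty n_u(t)t^{-3/2}\D t$. By \eqref{eq:twosided}, $\E N_{[-\rho,\rho]}(u)^2\le C\rho^{-2\gamma}+C\rho\,\Theta^2$ for all $\rho>0$. Therefore
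\begin{equation}\label{eq:Qfinal}
\E Q(u)\le Cz^{-2\gamma}+Cz\,\Theta^2.
\end{equation}

We claim that $\limsup_{T,T'\to\infty}\Theta\le CL^{-c}$. Since $n_u\le n_h+n_g$, it suffices to treat $h$; the argument for $g$ is the same. Let $\delta\in(0,1)$. By \eqref{eq:ap2} and the definition of $R_1$, the times outside $[\delta T,T/\delta]$ contribute at most $C(L^{-c}+\delta^c)$.

For the remaining times we use compactness. By the Arzel\`a--Ascoli theorem and interpolation of H\"older norms, weakly convergent sequences in $\HH_1$ converge with respect to $N_{[0,1/\delta]}$. Also, $\sup_{[0,1]}|\cdot|$ is a norm on $\HH_1$. Ehrling's lemma and scaling thus show that, for every $\eps>0$,
$$N_{[0,T/\delta]}(f)\le\eps\|f\|+C_{\eps,\delta}T^{-H}\textstyle\sup_{[0,T]}|f|,\qquad f\in\HH_T.$$
We have $h\in\HH_T$ and $\E\|h\|^2\le CT$. Since $\Gamma_T(X)\le s$, we also have $\sup_{[0,T]}|h|\le2+\sup_{[0,T]}|B|+(s+1)^H\|h\|$. As $s=o(T)$, it follows that $n_h(T/\delta)=o(\sqrt T)$. Hence $n_h=o(\sqrt T)$ uniformly on $[\delta T,T/\delta]$, and these times contribute $o(1)$. Letting $\delta\searrow0$ proves the claim.

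In \eqref{eq:pinsker} and \eqref{eq:Qfinal}, let $T,T'\to\infty$ and then $L\to\infty$. We obtain $\limsup d_z(\nu_T,\nu^0_{T'})\le Cz^{-\gamma}$. The left-hand side is non-decreasing in $z$, so it vanishes, and \eqref{eq:cauchy} is proved.

Finally, let $\alpha>0$. Since $\p_y(\Gamma_T=0)\ge\e^{-CT}$, for large $T$ there is an integer $s_T\in[1,\alpha T]$ with
$$\p_y(\Gamma_T\le s_T-1)\ge\e^{-2C/\alpha}\p_y(\Gamma_T\le s_T).$$
Take $\phi\in C_c^\infty((0,1))$ with $\phi(\frac12)=4$. Both shifts by $\pm\phi$ map $\{\Gamma_T\le s_T-1,\,|B_{1/2}|<2\}$ into $\{\Gamma_T\le s_T,\,|B_{1/2}|\ge2\}$. The latter event also contains the rest of $\{\Gamma_T\le s_T-1\}$. By \eqref{eq:pm}, its probability is at least $c\,\p_y(\Gamma_T\le s_T-1)$, which proves the optimality statement.
\end{proof}

\medskip\noindent\textbf{Correction to the statement of Lemma~\ref{l:pde}.} Its last error term should read $O(\lambda^{-1}\sqrt{\log\lambda}\,\log T)$, as in \eqref{eq:enderr}. This is the bound that is proved, and the only one used in Proposition~\ref{p:laplace}. Theorems~\ref{thm:main} and~\ref{thm:asymp} are unaffected.
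\end{document}
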